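\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Hitting an interval continuously]{Stable processes conditioned to hit an interval continuously: a proof by Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\"oring and Wei{\ss}mann found two harmonic functions for a stable process killed in an interval, and showed that they describe continuous absorption at the two endpoints. We give a short proof of their theorem which uses no fluctuation identity. The two functions are imaginary parts of holomorphic functions, and the generator annihilates them by Cauchy's theorem. The same argument yields the conditioning results.
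\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\xi$ be a real $\alpha$-stable L\'evy process, $\alpha\in(0,2)$, which is killed when it enters $[-1,1]$. D\"oring, Kyprianou and Wei{\ss}mann \cite{DKW} conditioned $\xi$ to stay away from the interval. The opposite question is how to make a jump process reach a set without jumping into it. It was answered by Chaumont \cite{Ch} for a half-line, by Kyprianou et al.\ \cite{KRSa} for a point, and by D\"oring and Wei{\ss}mann \cite{DW} for an interval. The main theorem of \cite{DW} says that two explicit functions $v_1$ and $v_{-1}$ are harmonic for the killed process.\smallskip

In \cite{DW} the function $v_1$ is obtained as a renormalised boundary limit of the Green function computed by Profeta and Simon \cite{PS}. Most of the work goes into carrying the mean value property through this limit. That step uses a theorem of Kunita and Watanabe, the hitting distribution of an interval from Kyprianou et al.\ \cite{KPW}, and the transience of the conditioned process of \cite{DKW}. Excessiveness is proved separately, by duality. We are not aware of another proof of the theorem. Among related results, \cite[Corollary 2]{PS} derives the harmonic functions inside the interval from the Green function and Martin theory, and Juszczyszyn and Kwa\'snicki \cite{JK} treat Martin kernels of general jump processes by the boundary Harnack inequality. The recent articles of Iba and Rivero \cite{IR} and Zhao \cite{Zh} concern the invariant function of a compact set.\smallskip

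The proof given here starts from the L\'evy measure and needs none of these results. We write $v_1$ as the imaginary part of a function which is holomorphic in the upper half-plane. The jump integral of $v_1$ then becomes the imaginary part of a contour integral, and vanishes by Cauchy's theorem. Dynkin's formula gives both the mean value property and excessiveness. The whole proof is Section \ref{sec_proof_harm}. The later sections recover the other results of \cite{DW}, again without explicit laws from the literature, and correct one of them in the symmetric case.\smallskip

Two ideas are borrowed. Reading a two-sided power kernel as the boundary value of one complex power goes back to the work of Carleman \cite{Ca} and Sakalyuk \cite{Sa} on Abel integral equations. Checking harmonicity on the generator is standard; see Bogdan and Byczkowski \cite{BB} for symmetric processes, and Dipierro et al.\ \cite{DRSV} for non-symmetric generators on a half-line.\smallskip

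We now fix notation and list the textbook facts that will be used; see Bertoin \cite{Be}, Sato \cite{Sato} and Chung and Walsh \cite{CW}.\smallskip

\textbf{Stable processes:} Write $\mP^x$ for the law of the strictly stable process started at $x$, and $(\cF_t)_{t\ge0}$ for its augmented filtration. Put $\rho=\mP^0(\xi_1\ge0)$, $\hat\rho=1-\rho$ and
$$p=\alpha\rho,\qquad q=\alpha\hat\rho,\qquad \beta=(\alpha-1)_+ .$$
The assumptions are those of \cite{DW}: there are jumps in both directions, so that $p,q\in(0,1)$, and for $\alpha=1$ the process is the symmetric Cauchy process. With $c=\Gamma(\alpha+1)/\pi$, the L\'evy density and the generator are
\begin{align*}
\nu(y)&=c\,|y|^{-1-\alpha}\big(\sin(\pi p)\1_{\{y>0\}}+\sin(\pi q)\1_{\{y<0\}}\big),\\
\cL f(x)&=\lim_{\eps\searrow0}\int_{|y|>\eps}\big(f(x+y)-f(x)-\1_{\{\alpha>1\}}f'(x)y\big)\nu(y)\,\dd y .
\end{align*}
The limit exists whenever $f$ is $C^2$ near $x$ and
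\begin{equation}\label{eq_int}
\int_\mR |f(y)|(1+|y|)^{-1-\alpha}\,\dd y<\infty .
\end{equation}
By \emph{reflection} we mean the passage from $\xi$ to $-\xi$, which exchanges $p$ and $q$. For stopping times $\sigma$ and $\sigma_n$ we use:
\begin{enumerate}
\item[(F1)] Dynkin's formula: if $f\in C_c^2(\mR)$ and $\mE^x[\sigma]<\infty$, then
$$\mE^x[f(\xi_\sigma)]=f(x)+\mE^x\int_0^\sigma\cL f(\xi_t)\,\dd t .$$
\item[(F2)] The compensation formula: for Borel $f\ge0$,
$$\mE^x\sum_{0<t\le\sigma,\ \xi_t\ne\xi_{t-}}f(\xi_t)=\mE^x\int_0^\sigma\!\int_\mR f(\xi_t+y)\nu(y)\,\dd y\,\dd t .$$
\item[(F3)] Quasi-left-continuity: if $\sigma_n\nearrow\sigma$, then $\xi_{\sigma_n}\to\xi_\sigma$ almost surely on $\{\sigma<\infty\}$.
\end{enumerate}
After Section \ref{sec_proof_harm} we also use that $\xi$ hits every non-empty open interval almost surely when $\alpha\ge1$, and that $\xi_t$ has a density bounded by $Ct^{-1/\alpha}$.\smallskip

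\textbf{The killed process and its $h$-transforms:} Let $T_B=\inf\{t\ge0:\xi_t\in B\}$ and
$$D=\mR\setminus[-1,1],\qquad T=T_{[-1,1]},\qquad T(\delta)=T_{(-1-\delta,1+\delta)},\qquad\tau_K=T_{\mR\setminus K}.$$
A Borel function $g:D\to(0,\infty)$ is \emph{excessive} if $\mE^x[\1_{\{t<T\}}g(\xi_t)]\le g(x)$ for all $x\in D$ and $t\ge0$. It is \emph{harmonic} if, in addition,
\begin{equation}\label{eq_harm}
\mE^x\big[\1_{\{\tau_K<T\}}g(\xi_{\tau_K})\big]=g(x)\qquad\text{for all $x\in D$ and all compact $K\subseteq D$.}
\end{equation}
The $h$-transform with an excessive $g$ is a strong Markov process with lifetime $\zeta$. Its law satisfies
\begin{equation}\label{eq_htr}
\mP^x_g(\Lambda,\sigma<\zeta)=\mE^x\Big[\1_\Lambda\1_{\{\sigma<T\}}\frac{g(\xi_\sigma)}{g(x)}\Big]
\end{equation}
for stopping times $\sigma$ and $\Lambda\in\cF_\sigma$; see \cite[Chapter 11]{CW}.

\section{Main results}

Apart from the correction in Remark \ref{rem_sym}, the statements in this section are due to D\"oring and Wei{\ss}mann. Our contribution lies in the proofs.

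\subsection{Harmonic functions}

For $x>1$ let
$$\psi(x)=(x-1)^{q-1}(x+1)^{p-1},\qquad\hat\psi(x)=(x-1)^{p-1}(x+1)^{q-1},$$
and define
$$v_{\pm1}(x)=\begin{cases}
\displaystyle\sin(\pi q)\Big[(x\pm1)\psi(x)-\beta\int_1^x\psi(u)\,\dd u\Big]&\text{if }x>1,\\[3mm]
\displaystyle\sin(\pi p)\Big[(|x|\mp1)\hat\psi(|x|)-\beta\int_1^{|x|}\hat\psi(u)\,\dd u\Big]&\text{if }x<-1.
\end{cases}$$
Both functions are extended by $0$ on $[-1,1]$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.1]{DW}}]\label{thm_harm}
For every $\alpha\in(0,2)$, the functions $v_1$ and $v_{-1}$ are strictly positive on $D$ and harmonic for $\xi$ killed on entering $[-1,1]$.
\end{theorem}

Reflection exchanges $v_1$ and $v_{-1}$, so we state and prove one-sided results for $v_1$ only.

\subsection{Absorption from one side}

The $h$-transform with $v_1$ dies at the upper endpoint.

\begin{proposition}\label{prop_abs}
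For $x\in D$ we have $\mP^x_{v_1}(\zeta<\infty,\ \xi_{\zeta-}=1)=1$.
\end{proposition}

Given laws $\mQ^x$ and events $A_\eps$, we say that \emph{conditioning $\mQ$ on $A_\eps$ yields $\mP_g$} if
\begin{equation}\label{eq_cond}
\lim_{\delta\searrow0}\lim_{\eps\searrow0}\mQ^x\big(\Lambda,\,t<T(\delta)\,\big|\,A_\eps\big)=\mP^x_g(\Lambda,\,t<\zeta)
\end{equation}
for all $x\in D$, $t\ge0$ and $\Lambda\in\cF_t$. For $\alpha>1$ the function
$$w(x)=|x|^{\alpha-1}\big(\sin(\pi q)\1_{\{x>0\}}+\sin(\pi p)\1_{\{x<0\}}\big)$$
satisfies $\mE^x[\1_{\{t<T_{\{0\}}\}}w(\xi_t)]=w(x)$; see Pant\'i \cite{Pa}. Hence \eqref{eq_htr}, with $w$ and $T_{\{0\}}$ in place of $g$ and $T$, defines a law $\mP_\circ^x$ with infinite lifetime, that of the process conditioned to avoid $0$. For $\alpha<1$ we put $w=1$ and $\mP_\circ=\mP$. Finally, $\xi_{\underline m}$ denotes the point of closest reach, that is, the point of least modulus in the closed range of the path. The rule for breaking ties will not matter.

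\begin{theorem}\label{thm_one}\leavevmode
\begin{enumerate}[(i)]
\item If $\alpha\ne1$, conditioning $\mP_\circ$ on $\{\xi_{\underline m}\in(1,1+\eps)\}$ yields $\mP_{v_1}$.
\item If $\alpha\ge1$, conditioning $\mP$ on $\{\xi_{T(\eps)}\in(1,1+\eps)\}$ yields $\mP_{v_1}$.
\end{enumerate}
\end{theorem}

\subsection{Absorption from either side}

Let $v=v_1+v_{-1}$. By \eqref{eq_htr},
$$v(x)\mP^x_v=v_1(x)\mP^x_{v_1}+v_{-1}(x)\mP^x_{v_{-1}},$$
so Proposition \ref{prop_abs} and its reflection give $\mP^x_v(\zeta<\infty,\ |\xi_{\zeta-}|=1)=1$.

\begin{theorem}\label{thm_two}\leavevmode
\begin{enumerate}[(i)]
\item If $\alpha\ne1$, conditioning $\mP_\circ$ on $\{|\xi_{\underline m}|\in(1,1+\eps)\}$ yields $\mP_v$.
\item If $\alpha\ge1$, conditioning $\mP$ on $\{\xi_{T(\eps)}\notin[-1,1]\}$ yields $\mP_{v_1}$ for $\rho<\frac12$, $\mP_{v_{-1}}$ for $\rho>\frac12$, and $\mP_v$ for $\rho=\frac12$.
\end{enumerate}
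\end{theorem}

\begin{remark}\label{rem_sym}
For $\rho=\frac12$, Theorem 2.8 in the arXiv version of \cite{DW} gives $\mP_{v_1}$ as the limit in (ii). This cannot hold, because the process and the conditioning event are then both symmetric under reflection.
\end{remark}

\section{Proofs}

\subsection{Harmonic functions}\label{sec_proof_harm}

Let $\mH=\{z\in\mathbb C:\Im z\ge0\}$. Call a function $F$ \emph{admissible} if it is holomorphic in a neighbourhood of $\mH\setminus S$ for some finite set $S\subseteq[-1,1]$, and
\begin{enumerate}
\item[(a)] for some $\eta>0$ we have, within $\mH$, $F(z)=O(|z-s|^{\eta-1})$ as $z\to s\in S$ and $F(z)=O(|z|^{\alpha-\eta})$ as $z\to\infty$;
\item[(b)] $e^{i\pi q}F'$ is real on $(1,\infty)$, and $e^{-i\pi p}F'$ is real on $(-\infty,-1)$.
\end{enumerate}
We consider $f=\Im F$ on the real line, with arbitrary finite values on $S$. It is smooth on $D$, and it satisfies \eqref{eq_int} by (a).

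\begin{lemma}\label{lem_cauchy}
If $F$ is admissible and $f=\Im F$, then $\cL f=0$ on $D$.
\end{lemma}

\begin{proof}
By reflection, with $F(z)$ replaced by $-\overline{F(-\bar z)}$, it is enough to consider a point $x>1$. On $\mH$ put
$$G(z)=F(x+z)-F(x)-\1_{\{\alpha>1\}}F'(x)z,\qquad k(z)=(-z)^{-1-\alpha},$$
with the branch of $k$ that is positive on the negative axis. For real $y\ne0$ with $x+y\notin S$ we claim that
\begin{equation}\label{eq_key}
\nu(y)\Im G(y)=c\sin(\pi q)\,\Im\big(G(y)k(y)\big).
\end{equation}
For $y<0$ this is the definition of $\nu$. For $y>0$ we have $k(y)=-e^{i\pi\alpha}y^{-1-\alpha}$, and (b) gives $G(y)=-\lambda e^{-i\pi q}$ with $\lambda=\lambda(y)$ real. As $\alpha-q=p$, both sides of \eqref{eq_key} equal $c\lambda\sin(\pi p)\sin(\pi q)y^{-1-\alpha}$.

Now apply Cauchy's theorem to $Gk$ in the upper half-plane. By (a), a large semicircle and small indentations at the points of $S-x$ contribute nothing in the limit. Therefore
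$$\cL f(x)=c\sin(\pi q)\lim_{\eps\searrow0}\Im\int_{|y|>\eps}G(y)k(y)\,\dd y=c\sin(\pi q)\lim_{\eps\searrow0}\Im\int_{\gamma_\eps}G(z)k(z)\,\dd z,$$
where $\gamma_\eps$ is the upper semicircle from $\eps$ to $-\eps$. The last integral is $O(\eps^{1-\alpha})$ if $\alpha<1$ and $O(\eps^{2-\alpha})$ if $\alpha>1$. If $\alpha=1$ it tends to $i\pi F'(x)$, which is real by (b) because $q=\frac12$.
\end{proof}

The second lemma is the usual localisation of Dynkin's formula. We include the proof because $v_1$ is unbounded.

\begin{lemma}\label{lem_dynkin}
Let $f:\mR\to\mR$ be a Borel function which satisfies \eqref{eq_int} and is $C^2$ on $D$, with $\cL f=0$ there. Then $\mE^x[f(\xi_\sigma)]=f(x)$ for all $x\in D$, all compact $K\subseteq D$ and all stopping times $\sigma\le\tau_K$.
\end{lemma}

\begin{proof}
We may assume $x\in K$. Any jump larger than the diameter of $K$ forces an exit, so $\mE^x[\tau_K]<\infty$. Use a smooth cut-off to write $f=f_0+f_1$, where $f_0\in C_c^2(\mR)$ and $f_1$ vanishes in a neighbourhood of $K$. Since $K$ is closed, $f_1(\xi_t)$ can be non-zero for $t\le\sigma$ only if $t=\sigma$ is a jump time. Hence (F2), applied to the positive and negative parts of $f_1$, gives
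$$\mE^x[f_1(\xi_\sigma)]=\mE^x\int_0^\sigma\!\int_\mR f_1(\xi_t+y)\nu(y)\,\dd y\,\dd t=\mE^x\int_0^\sigma\cL f_1(\xi_t)\,\dd t .$$
All terms are finite, since $\int|f_1(\cdot+y)|\nu(y)\,\dd y$ is bounded on $K$ by \eqref{eq_int}. Adding (F1) for $f_0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_harm}]
On $\mH\setminus\{-1,1\}$ define
$$\Psi(z)=(1-z)^{q-1}(1+z)^{p-1},\qquad H(z)=\int_{-1}^z\Psi(u)\,\dd u,$$
with the branch of $\Psi$ that is positive on $(-1,1)$, and put
$$V(z)=(1+z)\Psi(z)-\beta H(z).$$
On the two half-lines,
\begin{equation}\label{eq_phase}
\Psi(x)=-e^{-i\pi q}\psi(x)\quad(x>1),\qquad\Psi(x)=-e^{i\pi p}\hat\psi(|x|)\quad(x<-1).
\end{equation}
This shows that $\Im V=v_1$ on $\mR\setminus\{-1,1\}$ and that $V$ satisfies (b). Condition (a) holds because $V$ is bounded near $-1$, is $O(|z-1|^{q-1})$ near $1$, and is $O(|z|^{\alpha-1})$ at infinity. The two lemmas give
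\begin{equation}\label{eq_mv}
\mE^x[v_1(\xi_\sigma)]=v_1(x)\qquad\text{for $\sigma\le\tau_K$ and compact $K\subseteq D$.}
\end{equation}
As $v_1=0$ on $[-1,1]$, the choice $\sigma=\tau_K$ is the mean value property \eqref{eq_harm}.\smallskip

Positivity is evident for $\alpha\le1$. For $\alpha\ge1$, differentiation gives
\begin{equation}\label{eq_der}
V'(z)=2(1-q)\frac{\Psi(z)}{1-z}.
\end{equation}
By \eqref{eq_phase}, $v_1$ is therefore strictly decreasing on each of the two half-lines. Moreover $v_1(x)\to0$ as $x\nearrow-1$. Since $V'(z)=O(|z|^{\alpha-3})$, the function $V$ has a finite limit at infinity in $\mH$. Thus $v_1(+\infty)=v_1(-\infty)\in(0,\infty)$, and $v_1>0$ on $D$.\smallskip

For excessiveness, let $\tau_n$ be the exit time from $\{y:1+\frac1n\le|y|\le n\}$, $n\ge2$. These times increase to a limit $\tau_\infty\le T$, and $|\xi_{\tau_n}|\notin(1+\frac1n,n)$. On $\{\tau_\infty<\infty\}$, (F3) therefore gives $|\xi_{\tau_\infty}|\le1$. Hence
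\begin{equation}\label{eq_tau}
\tau_n\nearrow T\qquad\mP^x\text{-almost surely},
\end{equation}
and, by \eqref{eq_mv},
\begin{equation*}
\mE^x\big[\1_{\{t<T\}}v_1(\xi_t)\big]=\lim_{n\to\infty}\mE^x\big[\1_{\{t<\tau_n\}}v_1(\xi_t)\big]\le\lim_{n\to\infty}\mE^x\big[v_1(\xi_{t\wedge\tau_n})\big]=v_1(x).\qedhere
\end{equation*}
\end{proof}

\subsection{Behaviour at the killing time}

The definition of $v_1$ and the previous proof show that
$$C_\delta:=\sup\{v_1(y):y\notin(1,1+\delta)\}<\infty\qquad\text{for every }\delta>0 .$$
At $1$ the function $v_1$ tends to infinity, but it is integrable on $(1,2)$. The use of this singularity to trap the process is taken from \cite{DW}, which follows \cite{Ch}.

\begin{proof}[Proof of Proposition \ref{prop_abs}]
By \eqref{eq_harm} and \eqref{eq_htr} we have $\mP^x_{v_1}(\tau_n<\zeta)=1$ and
$$v_1(x)\,\mP^x_{v_1}\big(\xi_{\tau_n}\notin(1,1+\tfrac1n]\big)\le\sup_{-1-1/n\le y<-1}v_1(y)+\mP^x(|\xi_{\tau_n}|\ge n)\sup_{|y|\ge n}v_1(y).$$
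The first term tends to $0$. So does the second: for $\alpha<1$ because $v_1$ vanishes at infinity, and for $\alpha\ge1$ because $T<\infty$ and the path is bounded on $[0,T]$.

Under $\mP^y_{v_1}$, the probability of leaving $(1,1+\delta)$ before $\zeta$ is at most $C_\delta/v_1(y)$ by \eqref{eq_htr}, and this tends to $0$ as $y\searrow1$. By the strong Markov property, the path stays in $(1,1+\delta)$ throughout $[\tau_n,\zeta)$ with $\mP^x_{v_1}$-probability tending to $1$. As $\delta$ is arbitrary, $\xi_t$ tends to $1$ from above as $t\nearrow\zeta$, almost surely. Fatou's lemma now gives
\begin{equation*}
\mP^x_{v_1}(\zeta=\infty)\le\liminf_{t\to\infty}\mP^x_{v_1}\big(\xi_t\in(1,2),\,t<\zeta\big)\le\liminf_{t\to\infty}\frac{Ct^{-1/\alpha}}{v_1(x)}\int_1^2v_1(y)\,\dd y=0.\qedhere
\end{equation*}
\end{proof}

\subsection{Conditioning and $h$-transform}

We need the asymptotic probabilities of the conditioning events. In \cite{DW} they are read off from explicit laws in \cite{KPW,KRSe}. Here they come from Lemmas \ref{lem_cauchy} and \ref{lem_dynkin}, applied to two further admissible functions. The intermediate hitting formulas are not claimed as new; compare \cite{KPW} and \cite[Theorem A]{PS}.

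We say that $\phi_\eps\to\phi$ \emph{boundedly away from the interval} if the convergence holds pointwise on $D$ and $\limsup_{\eps\searrow0}\sup_{|x|\ge1+\delta}|\phi_\eps(x)|<\infty$ for every $\delta>0$.

\subsubsection{The point of closest reach, $\alpha\ne1$}

\begin{proposition}\label{prop_closest}
Let $\alpha\ne1$. There is $\kappa\in(0,\infty)$ such that, boundedly away from the interval,
$$\eps^{-1}w(x)\,\mP^x_\circ\big(\xi_{\underline m}\in(1,1+\eps)\big)\longrightarrow\tfrac\kappa2\,v_1(x).$$
\end{proposition}

\begin{proof}
By \eqref{eq_phase}, $H$ is admissible, and $h=\Im H$ is continuous, zero on $[-1,1]$ and positive on $D$. The ratio $w/h$ has the same limit $\kappa\in(0,\infty)$ at $+\infty$ and $-\infty$. Indeed, for $\alpha>1$ we read off $\kappa=\alpha-1$ from \eqref{eq_phase}. For $\alpha<1$ the bound $H'(z)=O(|z|^{\alpha-2})$ shows that $H$ has a finite limit at infinity in $\mH$, and $h$ increases on $(1,\infty)$.

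Let $\sigma_R=\tau_{[-R,R]}$, where $R>|x|>1$. Apply Lemma \ref{lem_dynkin} to $h$ at time $\sigma_R\wedge\tau_n$, with $n>R$. The event $\{\tau_n<\sigma_R\}$ contributes at most $\max_{|y|\le1+1/n}h(y)$, which tends to $0$. By \eqref{eq_tau} and monotone convergence, $h(x)=\mE^x[\1_{\{\sigma_R<T\}}h(\xi_{\sigma_R})]$. Consequently
$$w(x)\,\mP^x_\circ(\sigma_R<T)=\mE^x\big[\1_{\{\sigma_R<T\}}w(\xi_{\sigma_R})\big]\longrightarrow\kappa h(x)\qquad\text{as }R\to\infty .$$
Under $\mP_\circ^x$ the times $\sigma_R$ increase to infinity. They are finite, because $w$ is bounded on $[-R,R]$ and $\mP^x(\sigma_R>t)\to0$ as $t\to\infty$. Thus $w(x)\mP^x_\circ(T=\infty)=\kappa h(x)$.

For $a,b>0$ and $x\notin[-a,b]$ put
$$N_{a,b}=\{T_{[-a,b]}=\infty\},\qquad h_{a,b}(x)=\ell^\beta h(u),\qquad\ell=\frac{a+b}2,\quad u=\frac{2x+a-b}{a+b}.$$
By translation and scaling, $h_{a,b}$ has the mean value property outside $[-a,b]$. Also $w/h_{a,b}\to\kappa$ at infinity. The same argument therefore gives
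$$w(x)\,\mP^x_\circ(N_{a,b})=\kappa h_{a,b}(x).$$
The right-hand side is continuous in $(a,b)$. Up to null sets, $N_{a,b}$ is thus both the event that the closed range misses $[-a,b]$ and the event that it misses $(-a,b)$. With $r=1+\eps<|x|$ it follows that, up to null sets,
$$N_{r,1}\setminus N_{r,r}\subseteq\{\xi_{\underline m}\in(1,r)\}\subseteq N_{1,1}\setminus N_{1,r},$$
and so
$$\kappa\,(h_{r,1}-h_{r,r})(x)\le w(x)\,\mP^x_\circ\big(\xi_{\underline m}\in(1,r)\big)\le\kappa\,(h_{1,1}-h_{1,r})(x).$$
Finally,
$$-\frac{\partial}{\partial b}h_{a,b}(x)=\tfrac12\ell^{\beta-1}\big((1+u)h'(u)-\beta h(u)\big)=\tfrac12\ell^{\beta-1}v_1(u).$$
The mean value theorem gives the stated limit. It also gives the bound, because $|u|\ge1+\delta/2$ whenever $|x|\ge1+\delta$, $a,b\in[1,r]$ and $\eps$ is small.
\end{proof}

\subsubsection{The point of entrance, $\alpha\ge1$}

\begin{proposition}\label{prop_entrance}
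Let $\alpha\ge1$. Then $\mP^x(|\xi_{T(\eps)}|=1+\eps)=0$ for $|x|>1+\eps$ and, boundedly away from the interval,
$$\eps^{q-1}\,\mP^x\big(\xi_{T(\eps)}\in(1,1+\eps)\big)\longrightarrow\frac{v_1(x)}{2^p\pi(1-q)} .$$
\end{proposition}

\begin{proof}
For $s\in(0,1)$ let
$$F_s(z)=\int_{-1}^z\frac{\Psi(u)}{s-u}\,\dd u,$$
with a path in $\mH$ that avoids $s$. This function is continuous at $\pm1$ and bounded at infinity. Near $s$ it differs from $-\Psi(s)\log(s-z)$ by a holomorphic function. By \eqref{eq_phase} it is admissible. The function $f_s=\Im F_s$, with $f_s(s):=0$, is bounded, is continuous on $\mR\setminus\{s\}$, and equals $\pi\Psi(s)\1_{(s,1]}$ on $[-1,1]$.

As $T<\infty$, we have $\xi_{\tau_n}\to\xi_T$ by \eqref{eq_tau} and (F3). If $\xi_T=s$, this forces $\tau_n=T$ for large $n$. Hence $f_s(\xi_{\tau_n})\to f_s(\xi_T)$ almost surely, and the two lemmas give
\begin{equation}\label{eq_hit}
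f_s(x)=\pi\Psi(s)\,\mP^x(\xi_T>s),\qquad x\in D .
\end{equation}
By \eqref{eq_der} and $V(-1)=0$,
$$F_s(x)-\frac{V(x)}{2(1-q)}=(1-s)\int_{-1}^x\frac{\Psi(u)}{(s-u)(1-u)}\,\dd u .$$
Integrate along the negative axis to $-|x|$ and, if $x>1$, on along the upper semicircle to $x$. This shows that the last integral is bounded uniformly in $s\in(0,1)$ and $|x|\ge1+\delta$. So $f_s\to v_1/(2(1-q))$ uniformly on $\{|x|\ge1+\delta\}$ as $s\nearrow1$.

Since $\Psi(s)\to\infty$, \eqref{eq_hit} now shows that $\xi_T\ne1$ almost surely. By reflection $\xi_T\ne-1$ as well, so $T=T_{(-1,1)}$ almost surely. Scaling with $s=1/(1+\eps)$ gives the first assertion, and
$$\mP^x\big(\xi_{T(\eps)}\in(1,1+\eps)\big)=\frac{f_s(sx)}{\pi\Psi(s)},\qquad|x|>1+\eps .$$
The second assertion follows because $\Psi(s)\sim2^{p-1}\eps^{q-1}$.
\end{proof}

\subsubsection{Passage to the limit}

The last step is the same as in \cite{DW}.

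\begin{proof}[Proof of Theorems \ref{thm_one} and \ref{thm_two}]
Let $\mQ$, $A_\eps$ and $\mP_g$ be the law, the event and the claimed limit in any of the four statements. Put $\phi_\eps(x)=w(x)\mP^x_\circ(A_\eps)$ in parts (i), and $\phi_\eps(x)=\mP^x(A_\eps)$ in parts (ii). There are constants $c_\eps>0$ such that $c_\eps\phi_\eps\to g$ boundedly away from the interval. For Theorem \ref{thm_one} this is the content of Propositions \ref{prop_closest} and \ref{prop_entrance}. For Theorem \ref{thm_two} we add the reflected statements. In (i) the two sides have the same order and the same constant. In (ii) their orders are $\eps^{1-q}$ and $\eps^{1-p}$, so the upper side dominates if $\rho<\frac12$ and the lower side if $\rho>\frac12$. If $\rho=\frac12$, the orders and the constants agree.

Let $\eps<\delta$. On $\{t<T(\delta)\}$, the event $A_\eps$ occurs if and only if it occurs for the path shifted by $t$. The Markov property and bounded convergence give
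$$\mQ^x\big(\Lambda,\,t<T(\delta)\,\big|\,A_\eps\big)=\mE^x\Big[\1_\Lambda\1_{\{t<T(\delta)\}}\frac{\phi_\eps(\xi_t)}{\phi_\eps(x)}\Big]\longrightarrow\mE^x\Big[\1_\Lambda\1_{\{t<T(\delta)\}}\frac{g(\xi_t)}{g(x)}\Big]$$
as $\eps\searrow0$, for every fixed $\delta>0$. Since $\tau_n\le T(1/n)\le T$, we have $T(\delta)\nearrow T$ as $\delta\searrow0$ by \eqref{eq_tau}. Monotone convergence and \eqref{eq_htr} now yield \eqref{eq_cond}.
\end{proof}

\end{document}
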